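\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\wh}{\widehat}

\title{\large\textbf{ON THE NUMBER OF CRYSTALLOGRAPHIC GROUPS\\ WITH THE SAME FINITE QUOTIENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
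Let $\gamma(n)$ be the largest number of pairwise non-isomorphic crystallographic groups of dimension $n$ with the same profinite completion. We prove that $\log\gamma(n)$ has order of magnitude $n\log n$, and that the same holds for fundamental groups of closed flat manifolds. No restriction is placed on the holonomy group. For abelian holonomy we also find the leading constant: the maximum is $n^{\frac12 n(1+o(1))}$.
\end{abstract}

\section{Introduction}\label{Sec1}

A group $\Gamma$ is \emph{crystallographic} of dimension $n$ if there is an exact sequence
\begin{equation}\label{ext}
0\to M\to\Gamma\to G\to1
\end{equation}
in which $M\cong\Z^n$ and $G$ is a finite group acting faithfully on $M$. One calls $G$ the holonomy group. The torsion-free crystallographic groups are the fundamental groups of closed flat manifolds.

The \emph{genus} $\mathfrak g(\Gamma)$ is the set of isomorphism classes of finitely generated residually finite groups with the same finite quotients as $\Gamma$, or equivalently with the same profinite completion. It is finite by a theorem of Pickel \cite{Pic73}, which Grunewald, Pickel and Segal \cite{GPS80} extended to virtually polycyclic groups.

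The problem of computing or estimating the size of a genus was taken up by Grunewald and Zalesskii \cite{GZ11}. For crystallographic groups the answer is known in low dimension and for special holonomy groups. The genus is a single point when $n\le4$ \cite{FNP80,PPW21}. Nery gave formulas for flat manifolds with cyclic holonomy of prime order \cite{Ner20} and of square-free order \cite{Ner21}. Estanislau, MacQuarrie and Porto \cite{EMP25} treated the groups $\Z^n\rtimes C_{p^2}$. These formulas rest on a classification of the $\Z G$-lattices, which is not available for most finite groups.

Here we ask how large the genus can be when only the dimension is given. Put
$$
\gamma(n):=\max\{|\mathfrak g(\Gamma)|:\Gamma\text{ is crystallographic of dimension }n\}.
$$
Let $\gamma^{\rm tf}(n)$ be the same maximum over torsion-free groups, and $\gamma^{\rm ab}(n)$ the maximum over groups with abelian holonomy.

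Charlap's flat manifolds with holonomy of prime order \cite{Cha65}, together with the growth of cyclotomic class numbers, give $\gamma^{\rm tf}(p)\ge p^{\frac14p(1+o(1))}$ for primes $p$. In the other direction, the standard adelic description of a genus involves congruence conditions modulo $|G|$. Since $|G|$ can be as large as $2^nn!$, using it directly gives only $\log\gamma(n)=O(n^2\log n)$. We know of no better general bound in the literature. Our main result determines the order of growth.

\begin{theorem}\label{main}
(Theorems \ref{upper} and \ref{lower}) There is an absolute constant $C$ such that, for all large $n$,
$$
n^{\frac12n(1+o(1))}\le\gamma^{\rm tf}(n)\le\gamma(n)\le n^{Cn}.
$$
\end{theorem}

For abelian holonomy the two bounds agree to leading order.

\begin{theorem}\label{mainab}
(Theorems \ref{upperab} and \ref{lower})
$$
\log\gamma^{\rm ab}(n)=\tfrac12\,n\log n+O(n\log\log n).
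$$
The same formula holds if the maximum is taken over torsion-free groups with abelian holonomy.
\end{theorem}

\begin{remark}
(a) The number $s_n$ of crystallographic groups of dimension $n$ is at least $2^{cn^2}$ for some $c>0$ and all large $n$, even if only torsion-free groups are counted \cite{CMO17}. By Theorem \ref{main}, these groups have $s_n^{1-O(\log n/n)}$ distinct profinite completions.

(b) We do not determine the leading constant for arbitrary holonomy. In particular, we do not know whether it is again $\frac12$.

(c) The upper bound in Theorem \ref{main} depends on the classification of finite simple groups through \cite{Col07}. The other results do not.
\end{remark}

Section \ref{Sec2} bounds the genus by a class number. Section \ref{Sec3} proves the upper bounds, and Section \ref{Sec4} constructs flat manifolds of large genus. The upper bound in Theorem \ref{main} has three ingredients.
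\begin{enumerate}[label=(\roman*)]
\item (Proposition \ref{glue}) For every finite group, a lattice of rank $n$ has index at most $n^{3n/2}$ in the sum of its isotypic projections. This is the main point. The proof bounds the discriminants of orders spanned by group elements, and transfers this bound to an arbitrary lattice through the content of a determinant.
\item (Proposition \ref{cocycle}) After the lattice is enlarged by an index $n^{O(n)}$, each component of the class of (\ref{ext}) has small order.
\item (Lemma \ref{classno}) Eichler's theorems bound the class numbers that result.
\end{enumerate}

\section{Crystallographic groups in a genus}\label{Sec2}

\subsection{Notation}

We assume $n\ge3$. All implied constants are absolute.

\begin{itemize}
\item $V$ is a $\Q$-vector space of dimension $n$ and $G\subset\GL(V)$ is finite. A $G$-lattice in $V$ is a $G$-stable lattice of full rank. For an abelian group $X$ we write $\wh X=X\otimes\wh\Z$.

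\item $V=\bigoplus_iV_i$ is the isotypic decomposition over $\Q$. We write $e_i$ for the projection onto $V_i$, and $n_i=\dim V_i$. The image of $G$ in $\GL(V_i)$ is $G_i$, its order is $b_i$, and $K_i=\ker(G\to G_i)$.

\item $A=\prod_iA_i$ and $\Lambda$ are the images of $\Q G$ and $\Z G$ in $\End(V)$, and $\Lambda_i=e_i\Lambda$. The commutant is $B=\End_G(V)=\prod_iB_i$.

\item $F_i$ is the common centre of the simple algebras $A_i$ and $B_i$. Its degree is $f_i$ and its ring of integers is $O_i$. The representation $V_i\otimes\C$ has $f_i$ distinct irreducible constituents, all Galois conjugate. If $d_i$ is their dimension, then
\begin{equation}\label{dims}
\sum_if_id_i\le n.
\end{equation}

\item For a $G$-lattice $M$ put
$$
M^\sharp=\bigoplus_ie_iM,\qquad M^\flat=\bigoplus_i(M\cap V_i).
$$
Thus $M^\flat\subset M\subset M^\sharp$.

\item For a number field $F$ of degree $f$, let $h_F$ be the class number and $\Delta_F$ the absolute value of the discriminant. Every ideal class contains an integral ideal of norm at most $\Delta_F^{1/2}$, so
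\begin{equation}\label{rankin}
h_F\le\Delta_F^{\sigma/2}\zeta(\sigma)^f\qquad(\sigma>1).
\end{equation}
If $F\subset\Q(\zeta_b)$, then $\Delta_F\le b^f$. We also use the inequality $m\le2\varphi(m)^2$.
\end{itemize}

We use Hadamard's inequality in the following form: a Euclidean lattice of rank $r$ that is generated by vectors of length at most $\ell$ has covolume at most $\ell^r$.

\subsection{Adelic description of the genus}

Let $\Gamma$ be as in (\ref{ext}), let $V=M\otimes\Q$, and let $\alpha\in H^2(G,M)$ be the extension class. Since $\wh M/M$ is uniquely divisible, $H^2(G,M)=H^2(G,\wh M)$. Define
$$
U=\{u\in\wh B^\times:u\wh M=\wh M,\ u_*\alpha=\alpha\},\qquad
h(U)=|B^\times\backslash\wh B^\times/U|.
$$
The group $U$ is compact and open. We use the notation $h(\cdot)$ for other compact open subgroups as well. The next statement is standard; compare \cite{Jac68,Pic73,GZ11}.

\begin{proposition}\label{adelic}
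$|\mathfrak g(\Gamma)|\le h(U)$.
\end{proposition}

\begin{proof}
For $x\in\wh B^\times$ put $M_x=V\cap x\wh M$. Let $\Gamma_x$ be the extension of $G$ by $M_x$ with class $x_*\alpha\in H^2(G,x\wh M)=H^2(G,M_x)$. Its isomorphism class depends only on $B^\times xU$.

Let $\Gamma'$ represent an element of $\mathfrak g(\Gamma)$. Identify its profinite completion with that of $\Gamma$, and put $N=\Gamma'\cap\wh M$. Then $\Gamma'/N=G$, and $N$ is a finitely generated abelian group with $\wh N=\wh M$. The extension class of $\Gamma'$ maps to $\alpha$.

The representations $N\otimes\Q$ and $V$ have the same character, so there is a $G$-isomorphism $\phi:N\otimes\Q\to V$. Tensoring $\phi$ with $\wh\Z$ and using $\wh N=\wh M$ gives an element $x\in\wh B^\times$. We have $\phi(N)=M_x$, and $\phi$ carries the class of $\Gamma'$ to $x_*\alpha$. Hence $\Gamma'\cong\Gamma_x$.
\end{proof}

\section{Upper bound of $\gamma(n)$}\label{Sec3}

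\subsection{Bound on $[M^\sharp:M^\flat]$}

We begin with a single isotypic component. Let $W_i$ be the simple $A_i$-module. Put $r_i=\dim_\Q W_i$, $D_i=\End_G(W_i)$ and $u_i=\dim_{D_i}W_i$. Then $A_i=\End_{D_i}(W_i)$ has dimension $u_ir_i$ over $\Q$.

\begin{lemma}\label{isotypic}
Let $X$ be a $G$-lattice in $V_i$, let $t$ be a positive multiple of $u_i$, and put $s_i=tn_i/\dim A_i$. There is an injective $\Lambda_i$-linear map $\Lambda_i^{s_i}\to X^t$ whose cokernel has order at most $n^{tn_i}$.
\end{lemma}

\begin{proof}
Write $r=r_i$ and $u=u_i$. First let $L$ be a $G$-lattice in $W_i$. Choose a $G$-invariant inner product on $W_i\otimes\R$ for which a shortest nonzero vector $v\in L$ has length $1$. By Minkowski's theorem, $L$ has covolume at least $r^{-r/2}$.

The orbit $Gv$ spans $W_i$, so it contains a $D_i$-basis $w_1,\dots,w_u$. The map $a\mapsto(aw_1,\dots,aw_u)$ is an isomorphism $A_i\to W_i^u$. It sends $\Lambda_i$ to a sublattice of $L^u$ generated by vectors of length $\sqrt u$. By Hadamard's inequality, this sublattice has index at most $(ur)^{ur/2}\le r^{ur}$. Taking direct sums gives an injection $\Lambda_i^{t/u}\to L^t$ with cokernel of order at most $r^{tr}$.

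Now filter $X$ by saturated $G$-sublattices whose $n_i/r$ successive quotients are lattices in $W_i$. Apply the construction to each quotient. The resulting maps lift to the corresponding steps of the filtration of $X^t$, because their sources are free. Their sum is injective, and its cokernel has order at most $r^{tn_i}$.
\end{proof}

\begin{proposition}\label{glue}
Every $G$-lattice $M$ in $V$ satisfies
$$
[M^\sharp:M]\le n^{3n/2},\qquad[M:M^\flat]\le n^{3n/2}.
$$
\end{proposition}

\begin{proof}
The dual of $M^\flat$ is $(M^*)^\sharp$, so it suffices to prove the first inequality.

Fix a common multiple $t$ of the $u_i$, define $s_i$ as in Lemma \ref{isotypic}, and let $s=\max_is_i$. For $1\le j\le s$ put $\varepsilon_j=\sum_{i:\,s_i\ge j}e_i$. The space
$$
\mathcal A=\bigoplus_{j=1}^s\varepsilon_jA=\bigoplus_iA_i^{s_i}
$$
has dimension $tn$. It contains the lattices
$$
\mathcal L=\bigoplus_j\varepsilon_j\Lambda\ \subset\ \mathcal L^\sharp=\bigoplus_i\Lambda_i^{s_i}.
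$$

\emph{Step 1: a discriminant bound.} Let $*$ be the adjoint for a $G$-invariant inner product on $V$, so that $g^*=g^{-1}$. The form $\Tr_V(ab^*)$ is positive definite on $A$, and the $A_i$ are mutually orthogonal. The form is integral on each $\Lambda_i$, since $\Tr_{V_i}(gh^{-1})\in\Z$ for $g,h\in G$.

Give $\mathcal A$ the orthogonal sum of these forms. Then $\mathcal L^\sharp$ has covolume at least $1$. The lattice $\mathcal L$ is generated by the vectors $\varepsilon_jg$, which have length at most $\sqrt n$. Therefore
\begin{equation}\label{disc}
[\mathcal L^\sharp:\mathcal L]\le n^{tn/2}.
\end{equation}

\emph{Step 2: a determinant that factors.} For $x=(x_1,\dots,x_s)\in(V^t)^s$ define
$$
\Phi_x:\mathcal A\to V^t,\qquad(a_j)_j\mapsto\sum_ja_jx_j.
$$
This is a direct sum of maps $A_i^{s_i}\to V_i^t$ between spaces of equal dimension. Let $P_i(x)$ be the determinant of the $i$-th map with respect to $\Z$-bases of $\Lambda_i^{s_i}$ and $(e_iM)^t$.

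Take coordinates for $x$ with respect to a $\Z$-basis of $(M^t)^s$. Then $P_i$ is a polynomial with integer coefficients. Since $M\to e_iM$ is surjective, every $\Lambda_i$-linear map $\Lambda_i^{s_i}\to(e_iM)^t$ arises from an integral point $x$. By Lemma \ref{isotypic}, $P_i$ takes a nonzero value of absolute value at most $n^{tn_i}$ at such a point. Hence its content, the greatest common divisor of its coefficients, satisfies
\begin{equation}\label{content}
1\le\operatorname{cont}(P_i)\le n^{tn_i}.
\end{equation}

\emph{Step 3: integrality.} Choose $\Z$-linear sections $\sigma_j:\varepsilon_j\Lambda\to\Lambda$ of the projections, extend them $\Q$-linearly, and define
$$
\Psi_x:\mathcal A\to V^t,\qquad(a_j)_j\mapsto\sum_j\sigma_j(a_j)x_j.
$$
For integral $x$ we have $\Psi_x(\mathcal L)\subset M^t$. Thus the matrix of $\Psi_x$ with respect to bases of $\mathcal L$ and $M^t$ consists of integral linear forms in $x$. Its determinant $Q(x)$ has integer coefficients.

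Suppose that $\Phi_x$ is invertible, which holds on a nonempty Zariski open set. Since $\sigma_j(a_j)-a_j\in(1-\varepsilon_j)A$, the map $\Psi_x-\Phi_x$ sends the $j$-th summand of $\mathcal A$ into $\bigoplus_{s_i<j}V_i^t$. The preimage of this space under $\Phi_x$ lies in the first $j-1$ summands. So $\Phi_x^{-1}\Psi_x$ is unipotent, and $\Phi_x$ and $\Psi_x$ have the same determinant. Changing bases gives the polynomial identity
$$
[M^\sharp:M]^t\,Q=\pm[\mathcal L^\sharp:\mathcal L]\prod_iP_i.
$$
By Gauss's lemma,
\begin{equation}\label{gauss}
[M^\sharp:M]^t\le[\mathcal L^\sharp:\mathcal L]\prod_i\operatorname{cont}(P_i).
\end{equation}
The right side is at most $n^{3tn/2}$ by (\ref{disc}) and (\ref{content}).
\end{proof}

In the commutative case of rank one, the argument reduces to a classical inequality (compare \cite{Fro65}).

\begin{corollary}\label{rankone}
Suppose that $G$ is abelian and that each $V_i$ is irreducible. Put $O=\prod_iO_i$. Then $[M^\sharp:M]$ and $[M:M^\flat]$ are at most $[O:\Lambda]$.
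\end{corollary}

\begin{proof}
Here $A_i=F_i$ is cyclotomic and $\Lambda_i=O_i$. We may take $t=s_i=1$. The nonzero values of $|P_i|$ at integral points are the indices $[e_iM:O_iy]$ with $0\ne y\in e_iM$. They have no common prime factor, because $e_iM$ is an invertible $O_i$-module. So $\operatorname{cont}(P_i)=1$, and (\ref{gauss}) gives the first bound. The second follows by duality, as $V^*\cong V$.
\end{proof}

\subsection{Bound on the extension class}

We use two results on finite linear groups. By Minkowski's theorem, $|G|\le(2n)!$. By Collins \cite{Col07}, a finite subgroup of $\GL_d(\C)$ with $d\ge71$ has an abelian normal subgroup of index at most $(d+1)!$. Together with Jordan's theorem for smaller $d$, this gives an abelian normal subgroup $N_i\subset G_i$ of index
$$
j_i\le(2d_i)^{O(d_i)}.
$$
Let $a_i$ be the largest divisor of the exponent of $G$ whose prime factors all divide $j_i$.

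\begin{lemma}\label{sizes}
Both $a_i$ and $b_i$ are at most $n^{O(d_i)}$.
\end{lemma}

\begin{proof}
If $j_i$ has $\omega$ distinct prime factors, then $\omega!\le j_i$, so $\omega=O(d_i)$. If $G$ has an element of prime power order $p^a$, then $\varphi(p^a)\le n$, so $p^a\le2n$. This gives the bound for $a_i$.

An irreducible constituent of $V_i\otimes\C$ is a faithful representation of $G_i$. By Clifford's theorem, the characters of $N_i$ occurring in it are conjugate, so they have a common order $m$. Hence $|N_i|\le m^{d_i}$. The Galois conjugates of these characters occur in $V_i\otimes\C$, so $\varphi(m)\le n$ and $m\le2n^2$. Thus $b_i\le j_i(2n^2)^{d_i}\le n^{O(d_i)}$.
\end{proof}

\begin{proposition}\label{cocycle}
Let $M$ be a $G$-lattice and $\alpha\in H^2(G,M)$. There are $G$-lattices $M'_i\supset e_iM$ in $V_i$ such that
\begin{enumerate}[label=(\alph*)]
\item $\prod_i[M'_i:M\cap V_i]\le n^{O(n)}$;
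\item the image of $\alpha$ in $H^2(G,M'_i)$ is killed by $a_ib_i^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\alpha$ by a cocycle $c:G\to V/M$, using $H^2(G,M)\cong H^1(G,V/M)$. Let $c_i:G\to V_i/e_iM$ be its projections. The restriction of $c_i$ to $K_i$ is a homomorphism, and
\begin{equation}\label{equiv}
c_i(gkg^{-1})=g\,c_i(k)\qquad(g\in G,\ k\in K_i).
\end{equation}

For a prime $p$, let $H_p$ be the normal subgroup of $G$ generated by the elements of $p$-power order, and let $H'_p$ be its commutator subgroup. Put
$$
I_p=\{i:H_p\subset K_i\},\qquad I'_p=\{i:H'_p\subset K_i\}.
$$
Let $X_p$ be the $p$-primary part of the image of $H_p$ under the homomorphism $(c_i)_{i\in I_p}$. Let $X'_p$ be the $p$-primary part of the image of $H'_p$ under $(c_i)_{i\in I'_p}$. By (\ref{equiv}), both are $G$-submodules of $V/M^\sharp$. The order of each divides the $p$-part of $|G|$. So $X=\sum_p(X_p+X'_p)$ has order at most $|G|^2$.

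Let $M_1$ be the preimage of $X$ in $V$, and put $M'_i=e_iM_1$. Applying Proposition \ref{glue} to $M_1$ and to $M$ gives
$$
\prod_i[M'_i:M\cap V_i]=[M_1^\sharp:M_1]\cdot|X|\cdot[M^\sharp:M^\flat]\le n^{9n/2}\,((2n)!)^2.
$$
This proves (a).

For (b), we first show that
\begin{equation}\label{claim}
a_ib_i\,c_i(K_i)\subset e_iX.
\end{equation}
It suffices to consider $k\in K_i$ of $p$-power order. Then $k\in H_p$ and $c_i(k)$ is $p$-primary. Let $P$ be the image of $H_p$ in $G_i$. There are three cases.
\begin{itemize}
\item If $p\mid j_i$, then $a_ic_i(k)=0$.
\item If $P$ is trivial, then $i\in I_p$ and $c_i(k)\in e_iX_p$.
\item Suppose that $p\nmid j_i$ and $P$ is nontrivial. Then $P\subset N_i$, so $P$ is abelian and $i\in I'_p$. For $g\in H_p$, the element
$$
(g-1)c_i(k)=c_i(gkg^{-1}k^{-1})
$$
is $p$-primary and lies in $c_i(H'_p)$. Hence it lies in $e_iX'_p$. Since $P$ is a nontrivial normal subgroup of $G_i$ and $V_i$ is isotypic, $V_i^P=0$. So $\sum_{g\in P}g$ acts as zero on $V_i$. Summing over $P$ gives $|P|\,c_i(k)\in e_iX'_p$.
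\end{itemize}
This proves (\ref{claim}). The cocycle $a_ib_ic_i$, regarded with values in $V_i/M'_i$, therefore vanishes on $K_i$. It is inflated from $G_i$, so its class is killed by $b_i=|G_i|$.
\end{proof}

\subsection{Bound on $h(U)$}

\begin{lemma}\label{classno}
Let $F\subset\Q(\zeta_b)$ have degree $f$. Let $S$ be a central simple $F$-algebra that is split at all finite places not dividing $b$. For a maximal order $\mathcal O\subset S$ and a nonzero ideal $\mathfrak c$ of $O_F$, put
$$
U(\mathfrak c)=\{u\in\wh{\mathcal O}^\times:u-1\in\mathfrak c\wh{\mathcal O}\}.
$$
Then $|S^\times\backslash\wh S^\times/U(\mathfrak c)|\le(2b)^{O(f)}\,\Nm(\mathfrak c)^4$.
\end{lemma}

\begin{proof}
By (\ref{rankin}) with $\sigma=2$, we have $h_F\le(2b)^f$.

Suppose that $S$ is not a totally definite quaternion algebra. By Eichler's strong approximation theorem, the reduced norm identifies the double coset space with $\wh F^\times/\nr(S^\times)\nr(U(\mathfrak c))$. By the norm theorem, $\nr(S^\times)$ contains all totally positive elements of $F$. See \cite[\S\S33--34]{Rei75} and \cite[\S7.4]{PR94}.

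Each completion $\mathcal O_{\mathfrak p}$ is a matrix ring over the maximal order of a local division algebra. That order contains the integers of an unramified maximal subfield. In an unramified extension the norm is surjective on every step of the unit filtration. So $\nr(U(\mathfrak c))$ contains all units congruent to $1$ modulo $\mathfrak c$, and there are at most $2^fh_F\Nm(\mathfrak c)$ double cosets.

Now let $S$ be a totally definite quaternion algebra. Since $[\wh{\mathcal O}^\times:U(\mathfrak c)]\le\Nm(\mathfrak c)^4$, it suffices to bound the number of right ideal classes $[I]$ of $\mathcal O$. Write $\mathcal O_I$ for the left order of $I$. Eichler's mass formula \cite[Chapter 26]{Voi21} states that
$$
\sum_{[I]}\frac1{[\mathcal O_I^\times:O_F^\times]}
=\frac{2\zeta_F(2)}{(2\pi)^{2f}}\,\Delta_F^{3/2}\,h_F\prod_{\mathfrak p\text{ ramified in }S}(\Nm(\mathfrak p)-1).
$$
The right side is at most $(2b)^{O(f)}$. Each $\mathcal O_I^\times/O_F^\times$ is a finite subgroup of $\mathrm{SO}(3)$, so it is cyclic, dihedral, or of order at most $60$. If it has an element of order $k$, then $\cos(2\pi/k)\in F$, so $k\le8f^2$. Thus every denominator on the left is at most $60f^2$, and the lemma follows.
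\end{proof}

\begin{theorem}\label{upper}
For all $G$, $M$ and $\alpha$ we have $h(U)\le n^{O(n)}$. In particular, $\gamma(n)\le n^{O(n)}$.
\end{theorem}

\begin{proof}
Take $M'_i$ from Proposition \ref{cocycle}, and write $M^\flat_i=M\cap V_i$. Choose a maximal order $\Lambda'_i\supset\Lambda_i$ of $A_i$, and put
$$
L_i=\Lambda'_iM'_i,\qquad\mathcal O_i=\End_G(L_i).
$$
We use the following standard facts \cite[\S\S21, 41]{Rei75}. The order $\mathcal O_i$ is maximal in $B_i$. We have $b_i\Lambda'_i\subset\Lambda_i$, and in particular $b_iO_i\subset\Lambda_i$. Finally, $F_i\subset\Q(\zeta_{b_i})$, and $B_i$ is split at all finite places not dividing $b_i$.

Since $b_iL_i\subset M'_i$, the $O_i$-module $b_iL_i/(b_iL_i\cap O_iM^\flat_i)$ has order at most $[M'_i:M^\flat_i]$. Let $\mathfrak a_i$ be its annihilator. As $O_i$ is a Dedekind domain,
$$
\Nm(\mathfrak a_i)\le[M'_i:M^\flat_i].
$$
Moreover,
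\begin{equation}\label{into}
\mathfrak a_ib_i^2L_i\subset b_iO_iM^\flat_i\subset M.
\end{equation}

Put $\mathfrak c_i=a_ib_i^4\,\mathfrak a_i$ and $U_0=\prod_iU(\mathfrak c_i)\subset\prod_i\wh{\mathcal O}_i^\times$. We claim that $U_0\subset U$. For $u\in U_0$, write
$$
u-1=\sum_iy_i\cdot a_ib_i^2\,e_i,\qquad y_i\in\mathfrak a_ib_i^2\wh{\mathcal O}_i.
$$
The map $a_ib_i^2e_i:\wh M\to\wh L_i$ kills $\alpha$, by Proposition \ref{cocycle}(b). The map $y_i$ sends $\wh L_i$ into $\wh M$, by (\ref{into}). So $u\wh M\subset\wh M$ and $u_*\alpha=\alpha$. The same applies to $u^{-1}$, which proves the claim.

Lemma \ref{classno} now gives
$$
h(U)\le h(U_0)\le\prod_i(2a_ib_i)^{O(f_i)}\,[M'_i:M^\flat_i]^4.
$$
By Lemma \ref{sizes} and (\ref{dims}), the product of the first factors is at most $n^{O(n)}$. By Proposition \ref{cocycle}(a), so is the product of the second factors. The bound for $\gamma(n)$ follows from Proposition \ref{adelic}.
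\end{proof}

\begin{remark}
When $\alpha=0$, the number $h(U)$ counts the isomorphism classes of $\Z G$-lattices that are everywhere locally isomorphic to $M$. So a genus of lattices of rank $n$ has at most $n^{O(n)}$ classes, whatever the finite group.
\end{remark}

\subsection{Abelian holonomy}

\begin{theorem}\label{upperab}
$\gamma^{\rm ab}(n)\le n^{n/2}(2\log n)^{O(n)}$.
\end{theorem}

\begin{proof}
Let $G$ be abelian. Then $G_i$ is cyclic, $A_i=F_i=\Q(\zeta_{b_i})$, $\Lambda_i=O_i$ and $B_i=\End_{F_i}(V_i)$. Since $b_i\le2f_i^2\le3^{f_i}$, we have $|G|\le3^n$. Put $O=\prod_iO_i$. Strong approximation for special linear groups gives
\begin{equation}\label{abh}
h(U)=|\wh A^\times/A^\times\det U|\le[\wh O^\times:\det U]\prod_ih_{F_i}.
\end{equation}

Let $I_1$ be the set of $i$ with $\dim_{F_i}V_i=1$, and let $I_2$ be its complement. For $\nu=1,2$ put $\eta_\nu=\sum_{i\in I_\nu}e_i$ and $\rho_\nu=\sum_{i\in I_\nu}f_i$. Then $\rho_1+2\rho_2\le n$. We exhibit two subgroups of $U$.

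First, each $g\in G$ is a $G$-endomorphism of $M$ that induces the identity on $H^2(G,M)$. Hence $\wh\Lambda\alpha=\Z\alpha$, and $U\cap\wh\Lambda^\times$ has index at most $|G|$ in $\wh\Lambda^\times$. Units lift along $\wh\Lambda\to\eta_1\wh\Lambda$. So the projection of $\det U$ to $(\eta_1\wh O)^\times$ has index at most
$$
|G|\cdot[(\eta_1\wh O)^\times:(\eta_1\wh\Lambda)^\times]\le|G|\cdot[\eta_1O:\eta_1\Lambda].
$$
For the last inequality, note that $\Lambda$ surjects onto each $O_i$. Every maximal ideal of $\eta_1\Lambda$ therefore lies under a maximal ideal of $\eta_1O$ with the same residue field. So at each prime the proportion of units in $\eta_1O$ is at most that in $\eta_1\Lambda$.

Second, let $i\in I_2$ and $\mathfrak f_i=\Lambda\cap F_i$. This is a nonzero ideal of $O_i$, and $\mathfrak f_ie_iM\subset M$. If $G_i\ne1$, put $\beta_i=e_i(g-1)$ for some $g\notin K_i$. If $G_i=1$, put $\beta_i=|G|$. In both cases $\beta_i$ kills $H^2(G,e_iM)$, and $\prod_{i\in I_2}|\Nm(\beta_i)|\le2^n|G|$.

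As in the proof of Theorem \ref{upper}, $U$ contains the congruence subgroup of level $\beta_i\mathfrak f_i$ in $\Aut_{\wh O_i}(e_i\wh M)$. So the intersection of $\det U$ with $(\eta_2\wh O)^\times$ has index at most $2^n|G|\prod_{i\in I_2}\Nm(\mathfrak f_i)$ in that group.

Put $J=\Lambda\cap\eta_2A$. Corollary \ref{rankone}, applied to the lattice $J$ in $\eta_2A$, gives
$$
\prod_{i\in I_2}\Nm(\mathfrak f_i)=[\eta_2O:J^\flat]\le[\eta_2O:J]\,[\eta_2O:\eta_2\Lambda].
$$
Since $[\eta_1O:\eta_1\Lambda]\,[\eta_2O:J]=[O:\Lambda]$, we obtain
\begin{equation}\label{abdet}
[\wh O^\times:\det U]\le18^n\,[O:\Lambda]\,[\eta_2O:\eta_2\Lambda].
\end{equation}

For the form $\Tr_{A/\Q}(a\bar b)$, the lattice $O$ has covolume $\prod_i\Delta_{F_i}^{1/2}$, and the elements of $G$ have length at most $\sqrt n$. Hadamard's inequality gives
$$
[O:\Lambda]\prod_i\Delta_{F_i}^{1/2}\le n^{(\rho_1+\rho_2)/2},\qquad[\eta_2O:\eta_2\Lambda]\le n^{\rho_2/2}.
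$$
Finally, $\Delta_{F_i}\le(2n^2)^{f_i}$. So (\ref{rankin}) with $\sigma=1+1/\log n$ gives $h_{F_i}\le\Delta_{F_i}^{1/2}(2\log n)^{O(f_i)}$. Substituting these bounds in (\ref{abh}) and (\ref{abdet}), and applying Proposition \ref{adelic}, proves the theorem.
\end{proof}

\section{Lower bound of $\gamma(n)$}\label{Sec4}

Hadamard's inequality is an equality for the group ring of an elementary abelian $2$-group, and the maximal order containing this ring has few units. Its class group is therefore large. This fact is classical (see \cite{Fro69}), and we include the short estimate that we need.

\subsection{Class number of a product of group rings}

Let $k,q\ge1$, $N=q2^k$ and $G=C_2^k\times C_2^q$. Put $M=\Z[C_2^k]^q$. The factor $C_2^k$ acts by multiplication on each summand. The $j$-th generator of $C_2^q$ acts by $-1$ on the $j$-th summand and trivially on the others. This action is faithful, and $V=M\otimes\Q$ is a sum of $N$ distinct nontrivial rational characters.

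\begin{lemma}\label{many}
There are at least $4^{-N}2^{kN/2}$ pairwise non-isomorphic $G$-lattices $L$ in $V$ with $\wh L\cong\wh M$.
\end{lemma}

\begin{proof}
Here $B=\Q^N$, and $E=\End_G(M)$ is the ring $\Z[C_2^k]^q$. The character table of $C_2^k$ has determinant $\pm2^{k2^{k-1}}$, so $[\Z^N:E]=2^{kN/2}$.

The lattices $V\cap x\wh M$, for $x\in\wh B^\times$, have completion isomorphic to $\wh M$. Their isomorphism classes correspond to the elements of
$$
\wh B^\times/B^\times\wh E^\times=(\wh\Z^\times)^N/\{\pm1\}^N\wh E^\times.
$$
In $\Z_2^N$ the units have measure $2^{-N}$, while $E\otimes\Z_2$ has measure $2^{-kN/2}$. So $\wh E^\times$ has index at least $2^{-N}2^{kN/2}$ in $(\wh\Z^\times)^N$. The signs reduce this index by a factor of at most $2^N$.
\end{proof}

The same lattice has $[M^\sharp:M]=N^{N/2}$ when $q=1$. So Proposition \ref{glue} is sharp apart from the constant in the exponent.

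\subsection{Flat manifolds of large genus}

\begin{theorem}\label{lower}
For every large $n$ there is a torsion-free crystallographic group $\Gamma$ of dimension $n$, whose holonomy group is an elementary abelian $2$-group, such that
$$
\log|\mathfrak g(\Gamma)|\ge\tfrac12\,n\log n-O(n\log\log n).
$$
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $2^k\le n/\log n$. Put
$$
q=\lfloor n/2^k\rfloor-1,\qquad N=q2^k,\qquad s=n-N.
$$
Then $q\le2\log n$ and $2^k\le s<2^{k+1}$. For large $n$ we have $s\ge k+q$, so there is a surjection $\pi:\Z^s\to G=C_2^k\times C_2^q$. For each lattice $L$ of Lemma \ref{many}, put
$$
\Gamma_L=L\rtimes_\pi\Z^s.
$$
This group is torsion-free. Its normal subgroup $L\times\ker\pi$ is free abelian of rank $n$, and the quotient $G$ acts faithfully on it. So $\Gamma_L$ is crystallographic of dimension $n$. Its profinite completion is $\wh L\rtimes\wh\Z^s$, which does not depend on $L$.

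Since $V$ has no trivial constituent, $L$ is the kernel of $\Gamma_L\to\Gamma_L^{\rm ab}\otimes\Q$. An isomorphism $\Gamma_L\to\Gamma_{L'}$ therefore restricts to an isomorphism $L\to L'$ that is equivariant up to an automorphism of $G$. Hence at most $|\Aut(G)|\le2^{(k+q)^2}$ classes of lattices give the same group. By Lemma \ref{many},
$$
\log|\mathfrak g(\Gamma_M)|\ge\tfrac12Nk\log2-N\log4-O((\log n)^2).
$$
The theorem follows from $N\ge n-2n/\log n$ and $k\log2\ge\log n-\log\log n-\log2$.
\end{proof}

Together with Theorems \ref{upper} and \ref{upperab}, this proves Theorems \ref{main} and \ref{mainab}.

\end{document}
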